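\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sE}{{\mathsf E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The spectra of quasi-regular Sturm--Liouville operators]{The spectra of quasi-regular Sturm--Liouville operators with coupled boundary conditions}
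\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34A55, 34B24, 34L05. Secondary: 30C20, 34L20.}
\keywords{(Quasi-regular) Sturm--Liouville operators, inverse spectral problems, Hill discriminant, comb maps, isospectral torus, $\zeta$-function.}

\begin{abstract}
We determine exactly which sequences are the spectra of coupled self-adjoint extensions of regular, or semibounded quasi-regular, Sturm--Liouville operators. Apart from Weyl's law there is a single obstruction, which concerns the oscillations of the canonical product of the sequence. This follows from a description of all Hill discriminants of equations with merely integrable coefficients, which extends the Marchenko--Ostrovskii theorem to that generality. Every such discriminant is attained by an impedance that has, together with its reciprocal, finite moments of all orders. The proof rests on moment bounds over finite-gap isospectral tori that are uniform in the genus. We give two examples. The first shows that a point mass can be detected from the Dirichlet spectrum although it cannot be detected from the discriminant. The second is a regular problem whose spectral $\zeta$-function has a branch point at $s=1/2$.
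\end{abstract}

\maketitle

\section{Introduction}

The spectral $\zeta$-function of a Sturm--Liouville operator, and with it the regularized determinant and the vacuum energy, depends on the operator only through its eigenvalues. For quasi-regular operators that are bounded from below, Fucci, Piorkowski, and Stanfill \cite{FPS24} expressed this function through a characteristic function and continued it analytically under an assumption on the asymptotics of the latter (see \cite{FPS26} for more singular operators). They found $\zeta$-functions with infinitely many branch points, observed that this happens already for regular problems, and asked whether the eigenvalues can deviate from Weyl's law by as much as $n^2(\ln n)^{-\gamma}$. Behind such questions lies an inverse problem: which sequences are spectra of
\begin{equation}\label{tau}
\tau=\frac1{r(x)}\Big[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\Big],\qquad p,r>0\ \text{a.e.},
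\end{equation}
when nothing is required beyond the integrability of $1/p$, $q$, and $r$?

The purpose of this paper is to solve this problem for coupled boundary conditions. Given $\lambda_1\leq\lambda_2\leq\cdots$, let $F$ be the canonical product with these zeros and let $M_n$ be the maximum of $|F|$ on $[\lambda_n,\lambda_{n+1}]$. Theorem \ref{tspec} states that \emph{the sequence is the spectrum of a coupled self-adjoint extension if and only if $\lambda_n/n^2$ has a finite positive limit and $M_n$ is bounded away from zero along the even or along the odd indices}. It also characterizes the periodic, antiperiodic, and quasi-periodic spectra individually. We deduce it from Theorem \ref{tmain}, by which \emph{a real entire function $\Delta$ is the Hill discriminant of some $\tau$ if and only if its $\pm1$-points are real and $t^{-1/2}\ln\Delta(-t)$ has a finite positive limit as $t\to\infty$}.

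To place these results, we recall that Marchenko and Ostrovskii \cite{MO75} parametrized entire functions with real $\pm1$-points by the heights $h_n$ of the slits of a comb domain. They proved that the discriminants of Hill operators with potential in the periodic Sobolev space $W_2^m$ are those with $\sum(n^{m+1}h_n)^2<\infty$. Korotyaev \cite{Ko00,Ko03} treated the operators $-w^{-1}(d/dx)w(d/dx)$ with $w'/w\in L^2$ and potentials in $W_2^{-1}$, where the condition becomes $\sum h_n^2<\infty$. We refer to \cite{ES24} for a survey. For integrable coefficients we obtain the condition
\begin{equation}\label{H}
\sum_{n=1}^\infty\frac1{n^2}\,\sup_{j\in\N}\big(h_j-|n-j|\big)_+<\infty,
\end{equation}
which admits heights as large as $n/\ln^2(n+1)$. At the opposite end, Krein \cite{Kr53} identified the discriminants of periodic strings with an arbitrary mass distribution. Measure coefficients also appear in the inverse theory of periodic multi-peakons \cite{EK20} and of reflectionless canonical systems \cite{BLY}. A string in Krein's sense may have atoms, a singular continuous part, and massless intervals, and then it does not define an expression \eqref{tau}. The difficulty is to rule all of these out, and we are not aware of an earlier characterization for integrable coefficients. The difficulty is real, since for Dirichlet conditions the spectrum can force a singular part (Proposition \ref{pbead}).

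Our method is to choose the operator at random. We approximate $\Delta$ by finite-gap discriminants and average the impedance $w$ over each isospectral torus. The ratio of two consecutive moments of $w$ turns out to be the value at the origin of an explicit function with positive real part, and a barrier argument bounds this value independently of the genus. The resulting compactness prevents singular parts from forming in the limit. The linear model for this is the theorem of Paley and Zygmund \cite{PZ30} that random phases put an $L^2$ Fourier series in every $L^m$, $m<\infty$. That almost every point of an isospectral torus can be well behaved when some points are not is suggested by the work of Volberg and Yuditskii \cite{VY14}. Neither result is used in the proofs.

\medskip

The paper is organized as follows. Section \ref{s2} collects what we need about self-adjoint extensions and comb maps. Section \ref{s3} contains the moment estimate, and Section \ref{s4} the two characterization theorems. Section \ref{s5} presents the examples, and Section \ref{s6} lists what remains open. Appendix \ref{sA} relates \eqref{H} to the growth of the discriminant.

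We write $\C_+$ for the open upper half-plane, $x_+=\max\{x,0\}$, and $y^{[1]}=py'$. Square roots of the spectral parameter $z$ are taken in $\overline{\C_+}$. Eigenvalues and zeros are always repeated according to multiplicity. The symbol $C_m$ denotes positive constants that depend only on $m$ and may change from line to line.

\section{Self-adjoint extensions and their discriminants}\label{s2}

We work under the standard assumptions of the regular theory.

\begin{hypothesis}\label{h1}
The functions $p,q,r$ are real-valued and measurable on $(a,b)\subseteq\R$, $p>0$ and $r>0$ a.e., and $1/p,\,q,\,r\in L^1((a,b);dx)$.
\end{hypothesis}

For $\tau$ as in \eqref{tau}, put $\ell_\tau=\int_a^b(r/p)^{1/2}dx\in(0,\infty)$. Let $Y(z)$ be the matrix that takes $(y(a),y^{[1]}(a))^\top$ to $(y(b),y^{[1]}(b))^\top$ for solutions of $\tau y=zy$. The coupled self-adjoint extensions $T_{\varphi,R}$ in $L^2((a,b);rdx)$ are given by the boundary conditions
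\[
\begin{pmatrix}y(b)\\y^{[1]}(b)\end{pmatrix}=e^{i\varphi}R\begin{pmatrix}y(a)\\y^{[1]}(a)\end{pmatrix},\qquad \varphi\in[0,\pi],\ R\in SL(2,\R).
\]
It is convenient to allow $\varphi=\pi$, although $T_{\pi,R}=T_{0,-R}$. We set
\[
\Delta_R(z)=\tfrac12\tr\big(R^{-1}Y(z)\big),
\]
and call $\Delta_\tau=\frac12\tr Y$ the \emph{discriminant} of $\tau$.

\begin{remark}\label{rquasi}
Suppose that the coefficients are only locally integrable, that $\tau$ is quasi-regular (limit circle at both endpoints), and that its minimal operator is bounded from below. By the regularization of Niessen and Zettl \cite{NZ92} (see \cite[Sect.~2]{FPS24}), each of its coupled extensions is unitarily equivalent to some $T_{\varphi,R}$ for an expression satisfying Hypothesis \ref{h1}. The two classes therefore have the same spectra. \hfill$\diamond$
\end{remark}

The following facts are classical; see \cite[Chs.~2--4]{Ze05}, \cite{AM87}, and \cite[Sect.~3]{FPS24}.

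\begin{theorem}\label{tclass}
Assume Hypothesis \ref{h1}.\\[1mm]
$(i)$ The entries of $Y$ are real entire functions of order at most $1/2$, and $\Delta_\tau(z)>0$ for large negative $z$.\\[1mm]
$(ii)$ The eigenvalues of $T_{\varphi,R}$ are the zeros of $\Delta_R-\cos\varphi$, with the same multiplicities.\\[1mm]
$(iii)$ The eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of every self-adjoint extension satisfy, with $\ell=\ell_\tau$,
\begin{equation}\label{W}
\lim_{n\to\infty}\lambda_n/n^2=\pi^2/\ell^2 .
\end{equation}
\end{theorem}

To a nondecreasing sequence satisfying \eqref{W} with some $\ell\in(0,\infty)$ we associate
\begin{equation}\label{F}
F(z)=\prod_{n=1}^\infty\frac{\lambda_n-z}{\lambda_n-z_0},\qquad M_n=\max_{[\lambda_n,\lambda_{n+1}]}|F|,
\end{equation}
where $z_0<\lambda_1$ is arbitrary. A different $z_0$ multiplies $F$ by a positive constant. The function $F$ has order $1/2$, and a comparison with the product for $\sin((\ell\pm\varepsilon)z^{1/2})$ gives
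\begin{equation}\label{Fasy}
\ln|F(z)|=(\ell+o(1))\Im z^{1/2},\qquad z\to\infty,\ \Re z\leq0 .
\end{equation}

\begin{definition}
The class $\cD$ consists of the real entire functions $\Delta$ such that $\Delta^2-1$ has only real zeros, $\Delta(-t)>0$ for large $t$, and
\[
\ell(\Delta)=\lim_{t\to\infty}t^{-1/2}\ln\Delta(-t)\quad\text{exists in }(0,\infty).
\]
\end{definition}

\begin{lemma}\label{lnec}
Assume Hypothesis \ref{h1}. For each $R\in SL(2,\R)$, one of the functions $\pm\Delta_R$ belongs to $\cD$. Moreover, $\Delta_\tau\in\cD$ and $\ell(\Delta_\tau)=\ell_\tau$.
\end{lemma}

\begin{proof}
The zeros of $\Delta_R^2-1$ are eigenvalues of $T_{0,R}$ or $T_{\pi,R}$ and hence real. By Hadamard's theorem, $\Delta_R$ is a nonzero real multiple of the product \eqref{F} formed with the eigenvalues of $T_{\pi/2,R}$. It remains to apply \eqref{Fasy} and Theorem \ref{tclass}.
\end{proof}

We now turn to combs. For a sequence $h=(h_n)_{n\in\N}$ of nonnegative numbers let
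\[
\Omega_h=\C_+\setminus\bigcup_{n\in\N}\{\pm\pi n+iv:0<v\leq h_n\}.
\]
A \emph{comb map} with heights $h$ is a conformal map $\theta$ of $\C_+$ onto $\Omega_h$ with $\theta(-\bar k)=-\overline{\theta(k)}$, $\theta(0)=0$, and $\theta(\infty)=\infty$. It is unique up to the substitution $k\mapsto ck$, $c>0$, and it extends continuously to $\R$. The function $\cL(t)=\Im\theta(t)$ is even and nonnegative. It vanishes on the interval $(-k_*,k_*)$ that is mapped onto $(-\pi,\pi)$. The Herglotz representation of $\theta$ provides a number $\ell(\theta)\geq0$ such that $\Im\theta(k)\geq\ell(\theta)\Im k$ and
\begin{equation}\label{Herg}
\frac{\Im\theta(iy)}{y}=\ell(\theta)+\frac1\pi\int_\R\frac{\cL(t)\,dt}{t^2+y^2},\qquad
\theta'(0)=\ell(\theta)+\frac1\pi\int_\R\frac{\cL(t)\,dt}{t^2}.
\end{equation}

The next statement is the theorem of Marchenko and Ostrovskii \cite{MO75} (see also \cite[Sect.~3]{ES24}, \cite[Sect.~2]{EY12}), applied to the even function $\Delta(k^2+E_0)$.

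\begin{theorem}\label{tMO}
For every comb map $\theta$ and every $E_0\in\R$,
\begin{equation}\label{cos}
\Delta(z)=\cos\theta\big((z-E_0)^{1/2}\big)
\end{equation}
is a real entire function with only real $\pm1$-points. Its critical points are real and simple, and its successive critical values are $(-1)^n\cosh h_n$, $n\in\N$. Every $\Delta\in\cD$ has the form \eqref{cos}, with $E_0$ the smallest zero of $\Delta-1$.
\end{theorem}

Since $\Delta(E_0-y^2)=\cosh\Im\theta(iy)$, the function \eqref{cos} belongs to $\cD$ exactly when $\ell(\theta)>0$, and then $\ell(\Delta)=\ell(\theta)$. We shall approximate a comb by deleting its distant slits.

\begin{lemma}\label{ltrunc}
Let $\theta$ be a comb map with heights $h$, and put $\ell=\ell(\theta)$. Let $\theta_N$ be the comb map with heights $(h_1,\dots,h_N,0,0,\dots)$ and $\theta_N(i)=\theta(i)$, and let $\cL_N$, $k_{*,N}$, $\ell_N$ be the corresponding quantities. Then $\theta_N\to\theta$ locally uniformly in $\C_+$, and
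\[
k_{*,N}\geq k_*,\qquad \theta_N'(0)\to\theta'(0),\qquad \ell_N\geq\ell,\qquad \ell_N\to\ell .
\]
Furthermore,
\begin{equation}\label{tail}
\lim_{T\to\infty}\ \limsup_{N\to\infty}\int_\R\frac{\cL_N(t)\,dt}{|t|(t^2+T^2)^{1/2}}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The domains $\theta_N(\C_+)$ decrease to $\Omega_h$, and $\theta_N'(i)>0$. Carath\'eodory's kernel theorem gives $\theta_N\to\theta$. The harmonic measure of $(-\pi,\pi)$ at $\theta(i)$ increases with the domain, so $k_{*,N}\geq k_*$. Thus the Herglotz functions $\theta_N$ are real on $(-k_*,k_*)$ and their convergence extends across this interval. In particular, $\theta_N'(0)\to\theta'(0)$.

The map $\theta_N^{-1}\circ\theta$ sends $\C_+$ into itself, preserves the imaginary axis, and fixes $i$. The Schwarz--Pick lemma yields $\Im\theta(iy)\leq\Im\theta_N(iy)$ for $y\geq1$, whence $\ell\leq\ell_N$. By \eqref{Herg},
\[
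\ell_N+\frac1\pi\int_\R\frac{\cL_N(t)\,dt}{t^2+T^2}\ \longrightarrow\ \frac{\Im\theta(iT)}{T},\qquad N\to\infty,
\]
and the right-hand side tends to $\ell$ as $T\to\infty$. Hence $\ell_N\to\ell$ and
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\int_\R\frac{\cL_N(t)\,dt}{t^2+T^2}=0 .
\]
Since $\int_\R\cL_N(t)t^{-2}dt\leq\pi\theta_N'(0)$ is bounded, \eqref{tail} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Moments on the isospectral torus}\label{s3}

Throughout this section $\theta$ is a comb map with exactly $g$ positive heights, $1\leq g<\infty$. Then $\theta(k)=\ell k+O(k^{-1})$ at infinity, with $\ell=\ell(\theta)>0$. The function $\cL$ is positive precisely on $2g$ \emph{gaps} $\pm(a_j,b_j)$, where
\[
k_*\leq a_1<b_1<a_2<\dots<b_g .
\]
Let $\sE$ be the complement of the gaps in $\R$. Define $\cM=\Im\theta$ in $\overline{\C_+}$ and $\cM(\bar k)=\cM(k)$. Since $\Re\theta$ is constant on each gap, $\cM$ is harmonic in $\C\setminus\sE$. It is continuous in $\C$, vanishes on $\sE$, and satisfies
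\begin{equation}\label{Mlow}
\cM(k)\geq\ell\,|\Im k|.
\end{equation}

Put $\alpha_j=a_j^2$, $\beta_j=b_j^2$, and $\Pi(z)=\prod_j(z-\alpha_j)(z-\beta_j)$. On the torus $(\R/\pi\Z)^g$, with coordinates $\vartheta_j$, consider the functions
\[
\mu_j=\alpha_j+(\beta_j-\alpha_j)\sin^2\vartheta_j,\qquad
X_j=\Big[\mu_j\prod_{i\neq j}(\mu_j-\alpha_i)(\mu_j-\beta_i)\Big]^{1/2},\qquad
W=\prod_{j=1}^g\frac{\mu_j}{(\alpha_j\beta_j)^{1/2}},
\]
and the Dubrovin flow
\begin{equation}\label{Dub}
\frac{d\vartheta_j}{dx}=\frac{X_j}{\prod_{i\neq j}|\mu_j-\mu_i|},\qquad j=1,\dots,g .
\end{equation}
We use the classical description of periodic finite-gap potentials \cite{Du75,MO75,MM75} (see also \cite[Ch.~1]{GH03}).

\begin{theorem}\label{tfg}
Along every solution of \eqref{Dub}, the functions $\mu_j(x)$ and the potential $V(x)=\sum_j(\alpha_j+\beta_j-2\mu_j(x))$ are smooth and $\ell$-periodic. The discriminant of $-d^2/dx^2+V$ on $(0,\ell)$ is $\cos\theta(z^{1/2})$. The product of its two Floquet solutions is proportional to $\prod_j(z-\mu_j(x))$. In particular, $\psi(x)=W(\vartheta(x))^{1/2}$ solves $-\psi''+V\psi=0$.
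\end{theorem}

Division by $\psi$ takes the solutions of $-y''+Vy=zy$ to those of $-(wy')'=zwy$, where $w=\psi^2$. As $\psi$ is periodic, the two monodromy matrices are similar. Therefore, for every orbit,
\begin{equation}\label{imp}
-\frac1w\frac{d}{dx}w\frac{d}{dx}\ \text{ on }(0,\ell),\quad w(x)=W(\vartheta(x)),\quad\text{has discriminant }\cos\theta(z^{1/2}).
\end{equation}

Let $\cV(\mu)=\prod_{i<j}(\mu_j-\mu_i)$, and let $\bP$ be the probability measure on the torus with density proportional to $\cV(\mu)/\prod_iX_i$. The product of this density with the $j$th component of \eqref{Dub} does not depend on $\vartheta_j$. Hence \emph{$\bP$ is invariant under the flow}. (It is the Haar measure in the coordinates of the Abel map.) Under $\bP$, the law of $(\mu_1,\dots,\mu_g)$ is proportional to
\begin{equation}\label{law}
\cV(\mu)\prod_{j=1}^g\frac{d\mu_j}{|\mu_j\Pi(\mu_j)|^{1/2}},\qquad\mu_j\in(\alpha_j,\beta_j).
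\end{equation}
We denote expectation by $\bE$, and set
\[
Z_m=\bE[W^m],\quad m\in\Z,\qquad
\eta(T)=\frac1\ell\int_\R\frac{\cL(t)\,dt}{|t|(t^2+T^2)^{1/2}},\quad T>0 .
\]
The following estimate is the core of the paper. It does not involve the number of gaps or the widths of the bands between them.

\begin{theorem}\label{tmom}
For every $m\in\N$ there is $\delta_m>0$, depending only on $m$, such that $\eta(T)\leq\delta_m$ implies
\[
Z_{\pm m}\leq\big[4(1+T^2/k_*^2)\big]^{m/2}.
\]
\end{theorem}

The proof requires two lemmas. The first uses the antisymmetry behind Heine's formula for orthogonal polynomials.

\begin{lemma}\label{lf}
For every $m\in\Z$ there are points $\nu_j\in(\alpha_j,\beta_j)$ such that the function
\[
f(k)=\prod_{j=1}^g\frac{k^2-\nu_j}{[(k^2-\alpha_j)(k^2-\beta_j)]^{1/2}},\qquad f(\infty)=1,
\]
analytic off the closed gaps, satisfies
\begin{equation}\label{fprop}
f(0)=\frac{Z_{m+1}}{Z_m},\qquad \int_{a_j}^{b_j}t^{2m}f(t+i0)\,dt=0,\quad j=1,\dots,g.
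\end{equation}
The function $f$ is positive on the imaginary axis and in the interior of $\sE$. Its boundary values from $\C_+$ have argument $\pi/2$ on $(a_j,\nu_j^{1/2})$ and $-\pi/2$ on $(\nu_j^{1/2},b_j)$. Moreover,
\begin{equation}\label{Harn}
f(iy)\leq\frac\rho y f(i\rho),\quad 0<y\leq\rho,\qquad\quad |f(\rho e^{i\sigma})|\leq\frac{2f(i\rho)}{\sin\sigma},\quad0<\sigma<\pi .
\end{equation}
\end{lemma}

\begin{proof}
Let $P(z)=Z_m^{-1}\bE\big[W^m\prod_i(z-\mu_i)\big]$, a real monic polynomial of degree $g$. The product $\cV(\mu)\prod_i(z-\mu_i)$ is the Vandermonde determinant of $\mu_1,\dots,\mu_g,z$, so it changes sign when $z$ and $\mu_j$ are exchanged. By \eqref{law}, in the integral
\[
\int_{\alpha_j}^{\beta_j}P(z)\frac{z^m\,dz}{|z\Pi(z)|^{1/2}}
\]
the variables $z$ and $\mu_j$ are integrated against the same measure. The integral therefore vanishes. It follows that $P$ has one zero $\nu_j$ in each $(\alpha_j,\beta_j)$, and the substitution $z=t^2$ gives the second identity in \eqref{fprop}. The first holds because $Z_{m+1}/Z_m=(-1)^gP(0)\Pi(0)^{-1/2}$.

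For $\Im k^2>0$ one has $\arg f(k)=\frac12\sum_j(\sigma_j^--\sigma_j^+)$, where $\sigma_j^-$ and $\sigma_j^+$ are the angles under which $(\alpha_j,\nu_j)$ and $(\nu_j,\beta_j)$ are seen from $k^2$. This gives the boundary values. The angles are positive and their total is less than $\pi$. Together with $f(-\bar k)=\overline{f(k)}$, this shows that $\Re f>0$ in $\C_+$. By the Schwarz--Pick lemma, $|f(k)|\leq e^{d}f(i\rho)$, where $d$ is the hyperbolic distance from $k$ to $i\rho$. For $k=iy$ and $k=\rho e^{i\sigma}$ this is \eqref{Harn}.
\end{proof}

\begin{lemma}\label{lkey}
Let $m\in\Z$, let $f$ be as in Lemma \ref{lf}, let $T>0$, and put $S=\sup_{y\geq T}f(iy)\in[1,\infty)$. Then
\[
|f(iy)-1|\leq C_m\,S\,\eta(T),\qquad y\geq T.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an integral representation.} For $k\in\overline{\C_+}\setminus\{0\}$ let $\Psi(k)=\int^ks^{2m}f(s)\,ds$, where the integral starts at $0$ if $m\geq0$ and at $i\infty$ if $m<0$. Then $\Psi$ is continuous and $\Psi(-\bar k)=-\overline{\Psi(k)}$. By Lemma \ref{lf}, $\Psi$ is real on $\sE\setminus\{0\}$, while on each gap $\Re\Psi$ is constant and $\Im\Psi$ is positive. Put $u=\Im\Psi$ and $u(\bar k)=u(k)$. The function $u$ is continuous in $\C\setminus\{0\}$, harmonic in $\C\setminus\sE$, and zero on $\sE\setminus\{0\}$.

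Let $\Phi(k)=k^{-2m}\Psi(k)$. Since $f$ is even and analytic at $0$ and at $\infty$,
\[
\Phi(k)=O(k),\quad k\to0,\qquad\quad \Phi(k)=\frac{k}{2m+1}+O(k^{-1}),\quad k\to\infty .
\]
(For $m=0$ the constant term at infinity is both real and imaginary, hence zero.) Consequently
\[
\Phi(k)=\frac{k}{2m+1}+\frac1\pi\int_\R\frac{H(t)\,dt}{t-k},\qquad H(t)=t^{-2m}u(t),
\]
where $H$ is even, nonnegative, and zero outside the gaps. From $f=\Phi'+2m\Phi/k$ we get
\[
f(iy)=1+\frac1\pi\int_\R H(t)\Big[\frac1{(t-iy)^2}+\frac{2m}{t^2+y^2}\Big]dt,
\]
and so
\begin{equation}\label{f1}
|f(iy)-1|\leq\frac{2|m|+1}{\pi}\int_\R\frac{H(t)\,dt}{t^2+T^2},\qquad y\geq T .
\end{equation}
Put $S(\rho)=S\max\{1,T/\rho\}$. We claim that
\begin{equation}\label{HL}
H(t)\leq C_m\,S(t)\,\cL(t)/\ell,\qquad t>0 .
\end{equation}
As $\max\{t,T\}\leq(t^2+T^2)^{1/2}$, the lemma follows from \eqref{f1} and \eqref{HL}.

If $m=0$, then $u-\cM/\ell$ is harmonic in $\C\setminus\sE$ and vanishes on $\sE$ and at infinity. Thus $H=\cL/\ell$, and \eqref{HL} holds. From now on $m\neq0$.

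\smallskip
\emph{Step 2: a rough bound.} By \eqref{Harn}, $f(iy)\leq S(y)$ for all $y>0$. Note that $S(y)$ is nonincreasing and $yS(y)$ is nondecreasing. Integration along the imaginary axis, from $0$ if $m\geq1$ and from $i\infty$ if $m\leq-1$, gives $|\Psi(i\rho)|\leq\rho^{2m+1}S(\rho)$. Integrating further along the circle $|k|=\rho$ and using \eqref{Harn}, we find
\[
|\Psi(\rho e^{i\sigma})|\leq\rho^{2m+1}S(\rho)\big(1+2|\ln\tan(\sigma/2)|\big),\qquad0<\sigma<\pi .
\]
The last factor is integrable in $\sigma$. The function $u_+$ is subharmonic in $\C\setminus\{0\}$, because it is continuous, and harmonic where it is positive. Fix $t>0$ in a gap. Averaging $u_+$ over discs of radius $t/4$ we obtain
\begin{equation}\label{rough}
u(k)\leq K:=C_m\,t^{2m+1}S(t),\qquad|k-t|\leq t/2 .
\end{equation}

\smallskip
\emph{Step 3: a barrier.} The function
\[
\Theta(k)=(\Re k-t)^2-(\Im k)^2+(t/\ell)\cM(k)
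\]
is continuous, harmonic in $\C\setminus\sE$, and nonnegative on $\sE$. On the circle $|k-t|=t/2$ we have $t|\Im k|\geq2(\Im k)^2$, so \eqref{Mlow} gives $\Theta(k)\geq|k-t|^2=t^2/4$ there. By \eqref{rough} and the maximum principle in $\{|k-t|<t/2\}\setminus\sE$, we conclude that $u\leq4Kt^{-2}\Theta$ in this set. At $k=t$ this reads $u(t)\leq4K\cL(t)/(\ell t)$, which is \eqref{HL}.
\end{proof}

Step 3 is a version of Benedicks' localization of harmonic measure in domains with boundary on a line \cite{Be80}.

\begin{proof}[Proof of Theorem \ref{tmom}]
Choose $\delta_m$ so that $C_n\delta_m\leq1/4$ for all $|n|\leq m$, where $C_n$ is the constant of Lemma \ref{lkey}. Fix such an $n$ and let $f$ be the corresponding function. Lemma \ref{lkey} gives $S\leq1+S/4$. Hence $S\leq4/3$, and $|f(iT)-1|\leq1/3$.

The function $G(z)=\ln(z/(z+T^2))$ is increasing and negative on $(0,\infty)$. Therefore
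\[
\Big|\ln\frac{f(0)}{f(iT)}\Big|
=\Big|\sum_{j}\Big[G(\nu_j)-\frac{G(\alpha_j)+G(\beta_j)}2\Big]\Big|
\leq\frac12\sum_j[G(\beta_j)-G(\alpha_j)]\leq\frac12\ln\Big(1+\frac{T^2}{k_*^2}\Big).
\]
By \eqref{fprop}, both $Z_{n+1}/Z_n$ and its reciprocal are at most $2(1+T^2/k_*^2)^{1/2}$. Since $Z_0=1$, the theorem follows.
\end{proof}

\section{Characterization of the discriminants and spectra}\label{s4}

We can now describe all discriminants.

\begin{theorem}\label{tmain}
For a function $\Delta:\C\to\C$ the following are equivalent.\\[1mm]
$(i)$ $\Delta$ is the discriminant of an expression $\tau$ satisfying Hypothesis \ref{h1}.\\[1mm]
$(ii)$ $\Delta\in\cD$.\\[1mm]
$(iii)$ $\Delta(z)=\cos\theta((z-E_0)^{1/2})$, where $E_0\in\R$ and $\theta$ is a comb map whose heights satisfy \eqref{H}.\\[1mm]
$(iv)$ There are $E_0\in\R$, $\ell\in(0,\infty)$, and $w>0$ with $w,1/w\in L^m((0,\ell);dx)$ for all $m<\infty$, such that $\Delta$ is the discriminant of
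\begin{equation}\label{tauw}
-\frac1{w(x)}\frac{d}{dx}w(x)\frac{d}{dx}+E_0,\qquad x\in(0,\ell).
\end{equation}
\end{theorem}

\begin{proof}
Clearly $(iv)$ implies $(i)$, and $(i)$ implies $(ii)$ by Lemma \ref{lnec}. The equivalence of $(ii)$ and $(iii)$ follows from Theorem \ref{tMO} and Proposition \ref{pA}. It remains to show that $(ii)$ implies $(iv)$.

After a shift of $z$ we have $\Delta(z)=\cos\theta(z^{1/2})$ with $\ell=\ell(\theta)=\ell(\Delta)>0$. If all heights vanish, take $w=1$. Otherwise let $\theta_N$ be as in Lemma \ref{ltrunc}, where $N$ is so large that $\theta_N$ has a slit. We attach the index $N$ to the objects of Section \ref{s3} that are built from $\theta_N$.

Fix $m\in\N$. By \eqref{tail} and $\ell_N\geq\ell$, there is a $T$ with $\eta_N(T)\leq\delta_m$ for all large $N$. Since $k_{*,N}\geq k_*$, Theorem \ref{tmom} shows that
\[
A_m=\sup_N\bE_N\big[W_N^m+W_N^{-m}\big]<\infty .
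\]
The finitely many remaining $N$ do no harm, as each $W_N$ is continuous and positive on a torus. By the invariance of $\bP_N$ and Tonelli's theorem,
\[
\bE_N\bigg[\frac1{\ell_N}\int_0^{\ell_N}\sum_{m=1}^\infty\frac{W_N(\vartheta(x))^m+W_N(\vartheta(x))^{-m}}{2^mA_m}\,dx\bigg]\leq1 .
\]
Choose an orbit for which the quantity in brackets is at most $1$, and put $w_N(x)=W_N(\vartheta(\ell_Nx/\ell))$ for $x\in(0,\ell)$. Then
\begin{equation}\label{Lm}
\int_0^\ell\big(w_N^m+w_N^{-m}\big)\,dx\leq2^mA_m\ell\qquad\text{for all $m$ and $N$}.
\end{equation}
By \eqref{imp}, the expression $-w_N^{-1}(d/dx)w_N(d/dx)$ on $(0,\ell)$ has discriminant $\cos\theta_N(\ell z^{1/2}/\ell_N)$. By Lemma \ref{ltrunc}, this tends to $\Delta(z)$ for $z<0$.

Along a subsequence, $w_N\rightharpoonup r$ and $1/w_N\rightharpoonup s$ weakly in $L^2((0,\ell))$. By \eqref{Lm}, $r$ and $s$ belong to every $L^m$. The inequality $cw_N+(cw_N)^{-1}\geq2$ passes to the weak limit for each rational $c>0$. Hence $r,s>0$ and $rs\geq1$ a.e. In particular, the expression $\tau$ with coefficients $p=1/s$, $q=0$, and $r$ satisfies Hypothesis \ref{h1}.

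For fixed $z$, the transfer matrices solve
\[
Y_N(x)=I+\int_0^x\begin{pmatrix}0&1/w_N(x')\\-zw_N(x')&0\end{pmatrix}Y_N(x')\,dx' .
\]
By Gronwall's inequality and \eqref{Lm} they are uniformly bounded and equicontinuous. Every uniform limit of a subsequence solves the same equation with $s$ and $r$ in place of $1/w_N$ and $w_N$. Thus $\Delta_\tau=\Delta$ on the negative half-axis, and so everywhere. Finally, Lemma \ref{lnec} gives
\[
\int_0^\ell(rs)^{1/2}dx=\ell_\tau=\ell(\Delta)=\ell .
\]
Together with $rs\geq1$, this forces $rs=1$ a.e. So $p=r$, and $(iv)$ holds with $w=r$.
\end{proof}

\begin{remark}
$(i)$ The spectrum of a periodic Sturm--Liouville operator on $\R$ is $\Delta^{-1}([-1,1])$. The theorem therefore lists all such spectra. They are the sets $\{E_0+t^2:t\geq0,\ \cL(t)=0\}$ that come from comb maps satisfying \eqref{H}.\\[1mm]
$(ii)$ In the variable $\int dx/w$, the expression \eqref{tauw} with $E_0=0$ is a string with an integrable, a.e.\ positive density. On the other hand, by Krein's asymptotic formula \cite{KK74}, the discriminant of any periodic string whose mass has a nonzero absolutely continuous part lies in $\cD$, and its smallest $1$-point is $0$. Every such string thus shares its discriminant with a string that has no singular mass and no massless part. \hfill$\diamond$
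\end{remark}

We pass from discriminants to eigenvalues. With $M_n$ as in \eqref{F}, consider the conditions
\begin{equation}\label{OE}
\text{(O)}\quad\inf_{n\in\N}M_{2n-1}>0,\qquad\qquad\text{(E)}\quad\inf_{n\in\N}M_{2n}>0 .
\end{equation}

\begin{theorem}\label{tspec}
Let $\lambda_1\leq\lambda_2\leq\cdots$ be real numbers.\\[1mm]
$(i)$ They form the spectrum of a coupled self-adjoint extension of a regular, or semibounded quasi-regular, Sturm--Liouville operator if and only if \eqref{W} holds for some $\ell\in(0,\infty)$ and at least one of {\rm(O)} and {\rm(E)} holds.\\[1mm]
$(ii)$ Fix $\varphi\in[0,\pi]$. They form the spectrum of $T_{\varphi,I}$ for some $\tau$ satisfying Hypothesis \ref{h1} if and only if \eqref{W} holds for some $\ell\in(0,\infty)$, together with
\[
\text{{\rm(O)} if $\varphi=0$},\qquad\text{both {\rm(O)} and {\rm(E)} if $0<\varphi<\pi$},\qquad\text{{\rm(E)} if $\varphi=\pi$}.
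\]
In both cases $\tau$ can be chosen as in Theorem \ref{tmain}\,$(iv)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} By Remark \ref{rquasi} we may assume Hypothesis \ref{h1}, and \eqref{W} holds by Theorem \ref{tclass}. By Lemma \ref{lnec}, the $\lambda_n$ are the zeros of $\Delta-c$, where $\Delta=\pm\Delta_R\in\cD$ and $c=\pm\cos\varphi$, with the upper signs if $R=I$. Hadamard's theorem gives $\Delta-c=CF$ with $C>0$. By Theorem \ref{tMO}, the $n$th critical point of $\Delta$ lies in $[\lambda_n,\lambda_{n+1}]$, and
\[
CM_n=\cosh h_n-(-1)^nc\geq1-(-1)^nc .
\]
Hence (O) holds unless $c=-1$, and (E) holds unless $c=1$.

\emph{Sufficiency.} It is enough to treat $(ii)$. Put $c=\cos\varphi$. Choose $C>0$ so that $CM_n>2$ for all odd $n$ if $c\neq-1$, and for all even $n$ if $c\neq1$. Let $\Delta=c+CF$. By \eqref{Fasy}, $\Delta$ has the growth required in the definition of $\cD$. We show that its $\pm1$-points are real.

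Let $F_N$ be the product of the first $N$ factors in \eqref{F}. The omitted factors lie in $[0,1]$ on $[\lambda_1,\lambda_N]$, so $|F_N|\geq|F|$ there. Also $(-1)^nF_N\geq0$ on $[\lambda_n,\lambda_{n+1}]$ for $n<N$. If $c=1$, the zeros of $\Delta-1$ are the $\lambda_n$. If $c<1$ and $N$ is odd, the polynomial $CF_N-(1-c)$ has a zero in $(-\infty,\lambda_1)$ and two zeros in each interval $(\lambda_{2n},\lambda_{2n+1})$ with $2n<N$. This accounts for all its $N$ zeros. By Hurwitz's theorem, $\Delta-1$ has only real zeros. Similarly, if $c=-1$, the zeros of $\Delta+1$ are the $\lambda_n$. If $c>-1$ and $N$ is even, $CF_N+1+c$ has two zeros in each interval $(\lambda_{2n-1},\lambda_{2n})$ with $2n\leq N$, so $\Delta+1$ has only real zeros.

Thus $\Delta\in\cD$, and Theorem \ref{tmain} provides an expression \eqref{tauw} with discriminant $\Delta$. The eigenvalues of its extension $T_{\varphi,I}$ are the zeros of $\Delta-\cos\varphi=CF$.
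\end{proof}

\section{Examples}\label{s5}

The first example compares coupled with separated boundary conditions. The second applies Theorem \ref{tspec} to the spectral $\zeta$-function.

\subsection{A string with a point mass}
\hfill

Consider the string on $(0,1)$ with unit density and an additional unit mass at $x=1/2$. With $k=z^{1/2}$, its discriminant and its Dirichlet characteristic function are
\[
\Delta(z)=\cos k-\frac k2\sin k,\qquad
B(z)=\underbrace{\frac{\sin(k/2)}{k}}_{S_1(z)}\ \underbrace{\big(2\cos(k/2)-k\sin(k/2)\big)}_{S_2(z)} .
\]
The zeros of $\Delta^2-1$ and of $B$ are real by self-adjointness. Hence $\Delta\in\cD$, and by Theorem \ref{tmain} all periodic, antiperiodic, and quasi-periodic spectra of this string are reproduced by one regular Sturm--Liouville expression. The Dirichlet spectrum behaves differently.

\begin{proposition}\label{pbead}
The zeros of $B$ are not the Dirichlet spectrum of any $\tau$ satisfying Hypothesis \ref{h1}.
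\end{proposition}

\begin{proof}
Suppose that they are. The zeros of $S_1$ are $(2\pi n)^2$, $n\in\N$. Those of $S_2$ are $(2\pi n+O(1/n))^2$, $n\in\N$, and one point of $(0,\pi^2)$. In particular, $\ell_\tau=1$. All zeros of $B$ are simple, and at the zeros of the respective functions
\[
|S_1'(\lambda)|\asymp\lambda^{-1},\qquad|S_2'(\lambda)|\asymp1,\qquad|B'(\lambda)|\asymp\lambda^{-1}.
\]
Let $\phi_z,\chi_z$ solve $\tau y=zy$ with $\phi_z(a)=\chi_z(b)=0$ and $\phi_z^{[1]}(a)=-\chi_z^{[1]}(b)=1$. Then $\phi_z(b)=\chi_z(a)=cB(z)$ with $c\neq0$. For an eigenvalue $\lambda$ and real $z$, Green's formula in $L^2((a,b);rdx)$ gives
\begin{equation}\label{Green}
(\chi_z,\phi_\lambda)=(\phi_z,\chi_\lambda)=\frac{cB(z)}{\lambda-z}.
\end{equation}
As $\phi_\lambda$ and $\chi_\lambda$ are proportional, $\|\phi_\lambda\|\,\|\chi_\lambda\|=|cB'(\lambda)|\asymp\lambda^{-1}$. Bessel's inequality for $\chi_0$ gives $\sum\lambda^{-2}\|\phi_\lambda\|^{-2}<\infty$, that is, $\sum\|\chi_\lambda\|^2<\infty$. In the same way $\sum\|\phi_\lambda\|^2<\infty$. Thus the orthogonal series
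\[
u=-\sum_{S_1(\lambda)=0}\frac{\phi_\lambda}{\lambda S_1'(\lambda)},\qquad
v=\sum_{S_2(\lambda)=0}\frac{\chi_\lambda}{S_2'(\lambda)}
\]
converge in $L^2$. They involve different eigenfunctions, so $(u,v)=0$.

Let $S\in\{S_1,S_2\}$, and let $G$ be entire of order at most $1/2$. Assume that $G(iy)/S(iy)\to0$ as $y\to\pm\infty$ and that $\sum_{S(\lambda)=0}|G(\lambda)/(\lambda^2S'(\lambda))|<\infty$. Then
\begin{equation}\label{Lag}
\frac{G(z)}{S(z)}-\frac{G(0)}{S(0)}=\sum_{S(\lambda)=0}\frac{z}{z-\lambda}\,\frac{G(\lambda)}{\lambda S'(\lambda)} .
\end{equation}
Indeed, the difference of the two sides, divided by $z$, is entire of order at most $1/2$ and tends to zero along the imaginary axis. It vanishes by the Phragm\'en--Lindel\"of principle.

Define $x_0$ by $\int_a^{x_0}(r/p)^{1/2}dx=1/2$. We apply \eqref{Lag} with $S=S_1$ and $G(z)=\phi_z(x)$ for $x<x_0$, and with $S=S_2$ and $G(z)=z\chi_z(x)$ for $x>x_0$. The decay of $G/S$ follows from \eqref{Fasy} for the Dirichlet problems on $(a,x)$ and $(x,b)$, respectively. The summability holds for a.e.\ $x$, since $\sum(\|\phi_\lambda\|+\|\chi_\lambda\|)/\lambda<\infty$. As $z\to i\infty$, the right-hand sides converge in $L^2$ to $-u$ and $v$. We obtain
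\[
u=\phi_0/S_1(0)\ \text{ a.e.\ on }(a,x_0),\qquad v=0\ \text{ a.e.\ on }(x_0,b).
\]
Taking $G=1$ and $S=S_2$ gives $\sum_{S_2(\lambda)=0}1/(\lambda S_2'(\lambda))=-1/S_2(0)$. By \eqref{Green},
\[
(u,v)=\frac{(\phi_0,v)}{S_1(0)}=\frac{cB(0)}{S_1(0)}\sum_{S_2(\lambda)=0}\frac1{\lambda S_2'(\lambda)}=-c\neq0,
\]
a contradiction.
\end{proof}

\subsection{A logarithmic correction to Weyl's law}
\hfill

Fix $\gamma>0$ and $\kappa\in\R\setminus\{0\}$. Let $0<k_1<k_2<\cdots$ be any sequence tending to infinity with
\[
\frac{k_n}{\pi}+\frac{\kappa\,k_n}{(\ln k_n)^\gamma}=n\qquad\text{for all large $n$},
\]
and put $\lambda_n=k_n^2$. Then $\lambda_n=\pi^2n^2\big[1-(2\pi\kappa+o(1))(\ln n)^{-\gamma}\big]$. Whether this sequence is a spectrum depends on the sign of $\kappa$.

\begin{proposition}\label{plog}
If $\kappa<0$, then $(\lambda_n)$ is not the spectrum of any coupled extension. If $\kappa>0$, then for each $\varphi\in[0,\pi]$ it is the spectrum of $T_{\varphi,I}$ for an expression \eqref{tauw}. For every self-adjoint extension $T$ of that expression,
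\begin{equation}\label{zeta}
\zeta(s;T)-\frac1{\pi(2s-1)}-2\kappa s\,E_\gamma(2s-1)
\end{equation}
extends holomorphically to $\Re s>0$. Here $\zeta(s;T)=\sum\lambda^{-s}$, summed over the nonzero eigenvalues, and $E_\gamma(z)=\int_1^\infty e^{-zt}t^{-\gamma}dt$.
\end{proposition}

\begin{proof}
Let $\omega$ be smooth on $[0,\infty)$, zero on $[0,1]$, and equal to $t(\ln t)^{-\gamma}$ for large $t$. The counting function of the $k_n$ is $t/\pi+\kappa\omega(t)+O(1)$. Take $z_0=0$ in \eqref{F}, and recall that
\begin{equation}\label{Mel}
\int_0^\infty\sigma^{\rho-1}\ln|1-\sigma^{-2}|\,d\sigma=\frac\pi\rho\cot\frac{\pi\rho}2,\qquad0<\rho<2 .
\end{equation}
This vanishes at $\rho=1$, where its derivative is $-\pi^2/2$. The total variation of $t\mapsto\ln|1-x^2/t^2|$ on $[1,x-1]\cup[x+1,\infty)$ is $O(\ln x)$. Integration by parts therefore gives, as $x\to\infty$,
\[
\ln|F(x^2)|=\kappa J(x)+O(\ln x)+\sum_{|k_n-x|<1}\ln|1-x^2/k_n^2|,
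\]
where
\[
J(x)=x\int_0^\infty\ln|1-\sigma^{-2}|\,\big[\omega'(x\sigma)-\omega'(x)\big]\,d\sigma .
\]
The range $\sigma<x^{-1/2}$ contributes $O(x^{1/2}\ln x)$ to $J$. In the remaining range, $(\ln x)^{\gamma+1}[\omega'(x\sigma)-\omega'(x)]$ is $O(|\ln\sigma|)$ and tends to $-\gamma\ln\sigma$. By dominated convergence and \eqref{Mel},
\[
J(x)\sim\frac{\gamma\pi^2}{2}\,\frac{x}{(\ln x)^{\gamma+1}} .
\]
For large $x$ the sum over $|k_n-x|<1$ is nonpositive. It is empty at the midpoints $x=(k_n+k_{n+1})/2$, because $k_{n+1}-k_n\to\pi$. Hence $M_n\to\infty$ if $\kappa>0$, and $M_n\to0$ if $\kappa<0$. Since every $M_n$ is positive, Theorem \ref{tspec} gives the first two assertions.

The deficiency indices are $(2,2)$, so the eigenvalue counting functions of any two extensions differ by at most $2$. Up to a function holomorphic in $\Re s>0$, we thus have
\[
\zeta(s;T)=2s\int_e^\infty t^{-2s-1}\Big[\frac t\pi+\frac{\kappa t}{(\ln t)^\gamma}\Big]dt,
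\]
which gives \eqref{zeta}.
\end{proof}

Up to an entire function, $E_\gamma(z)$ equals $\Gamma(1-\gamma)z^{\gamma-1}$ if $\gamma\notin\N$, and $(-1)^\gamma z^{\gamma-1}\ln z/(\gamma-1)!$ if $\gamma\in\N$. So $\zeta(s;T)$ has a branch point at $s=1/2$ for every $\gamma>0$ and every boundary condition. This answers the question raised in \cite[Sect.~6]{FPS24}.

\section{Concluding remarks}\label{s6}

Theorem \ref{tspec} determines the spectra of all coupled extensions of semibounded quasi-regular operators, and hence all their spectral $\zeta$-functions. These are exactly the series $\sum\lambda_n^{-s}$ over the nonzero terms of sequences that satisfy \eqref{W} and one of the conditions \eqref{OE}. No asymptotic expansion of the characteristic function is imposed by the differential equation beyond its leading term.

We have not characterized the spectra of separated extensions. The natural guess is that they are the spectra of strings of finite length and mass that obey \eqref{W}. Proposition \ref{pbead} shows that this guess is false, so a further condition is needed. Our method does not apply directly, because translation does not preserve a separated spectrum and there is no invariant measure at hand.

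The proof of Theorem \ref{tmain} selects $w$ by averaging and compactness. It would be of interest to have an explicit construction, and to know which combs can be realized with $w$ and $1/w$ bounded.

\appendix
\section{A geometric criterion for comb maps}\label{sA}

The condition $\ell(\theta)>0$ says that $\theta$ has a nonzero angular derivative at infinity. The criterion below is a comb version of Burdzy's theorem on Lipschitz majorants \cite{Bu86}. We include a direct proof. It is used only for item $(iii)$ of Theorem \ref{tmain}.

\begin{proposition}\label{pA}
A comb map $\theta$ satisfies $\ell(\theta)>0$ if and only if its heights satisfy \eqref{H}.
\end{proposition}

\begin{proof}
Put $\bar h(x)=\sup_j(h_j-|x-j|)_+$. This function is either identically infinite or $1$-Lipschitz. So \eqref{H} is equivalent to $\int_1^\infty\bar h(x)x^{-2}dx<\infty$, and it implies $\bar h(x)=o(x)$.

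Let $Q$ be the open first quadrant and let $\theta_N$ be as in Lemma \ref{ltrunc}. For $\xi\in Q$ put $v_N(\xi)=\arg\theta_N^{-1}(\xi)$, with $v_N=0$ on the slits, and $U_N=v_N-\arg\xi$. Then $U_N$ is continuous, harmonic off the slits, zero on $\partial Q$ and at infinity, and equal to $-\arg\xi$ on the slits. Integrate over $Q\cap\{\rho_1<|\xi|<\rho_2\}$. The integrals of $|\nabla\arg\xi|^2$ and of $\nabla v_N\cdot\nabla\arg\xi$ both equal $\frac\pi2\ln(\rho_2/\rho_1)$. The integral of $|\nabla v_N|^2$ is the area of the image of the region under $\ln\theta_N^{-1}$. As $\rho_1\to0$ and $\rho_2\to\infty$, this area is $\frac\pi2\ln[\rho_2\theta_N'(0)/(\rho_1\ell_N)]+o(1)$. Hence
\[
D_N:=\int_Q|\nabla U_N|^2=\frac\pi2\ln\frac{\theta_N'(0)}{\ell_N}.
\]
By Lemma \ref{ltrunc}, $\ell(\theta)>0$ if and only if the $D_N$ are bounded.

Assume \eqref{H}. Let $G(x)=\min\{\bar h(x/\pi),C(x-1)_+\}$, with $C$ so large that $G(\pi j)\geq h_j$ for all $j$. For $\xi=x+iy\in Q$ define
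\[
U(\xi)=-\min\big\{1,(2-y/G(x))_+\big\}\arg\xi,
\]
with $U=0$ where $G(x)=0$. Then $U$ agrees with $U_N$ on $\partial Q$, at infinity, and on the slits of $\theta_N$. It vanishes for $y\geq2G(x)$, and $|\nabla U|\leq C'/x$ because $G$ is Lipschitz and $\arg\xi\leq y/x$. By Dirichlet's principle, $D_N\leq2C'^2\int_1^\infty G(x)x^{-2}dx<\infty$ for all $N$.

Conversely, assume that the $D_N$ are bounded, and put $d_j=\min\{h_j,j/10\}$. Let $j\leq N$ and $d_j>0$. For $d_j/2<\rho<d_j$, the quarter circle of radius $\rho$ about $\pi j$ joins the real axis, where $U_N=0$, to the $j$th slit, where $|U_N|\geq cd_j/j$. Here $c,c'>0$ denote absolute constants. By the Cauchy--Schwarz inequality, the disc $|\xi-\pi j|<d_j$ contributes at least $c'(d_j/j)^2$ to $D_N$.

From the intervals $I_j=(j-d_j,j+d_j)$, $j\leq N$, select a disjoint family $(I_j)_{j\in\mathcal J}$ in order of decreasing length. Each $I_i$, $i\leq N$, then lies in the concentric triple of some $I_j$ with $j\in\mathcal J$ and $d_j\geq d_i$. The corresponding discs are disjoint, and each triple lies in $(j/2,2j)$. Therefore
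\[
\int_1^\infty\max_{i\leq N}(d_i-|x-i|)_+\,\frac{dx}{x^2}\leq24\sum_{j\in\mathcal J}\frac{d_j^2}{j^2}\leq\frac{24}{c'}D_N .
\]
Letting $N\to\infty$ shows that $(d_j)$ satisfies \eqref{H}. In particular $d_j=o(j)$, so $d_j=h_j$ for all large $j$, and $(h_j)$ satisfies \eqref{H} as well.
\end{proof}

\end{document}
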